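\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\trl}{\triangleright}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\QED}{\ \emph{Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Poisson-Lie description\\[1mm]
of trigonometric Ruijsenaars duality}
\end{center}
\begin{center}
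Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Klim\v c\'\i k proved that a symplectic reduction of the Heisenberg
double of $U(n)$ yields the completed dual of the trigonometric
Ruijsenaars-Schneider system. A short proof of their theorem is given, including
the explicit global cross section, for every non-zero value of the coupling
constant. The constraint says that two Hermitian matrices with proportional
spectra differ by a matrix of rank one. Eigenvalue interlacing then determines
the range of the dual positions, and $n$ sign conditions fix the gauge everywhere.
The same equation gives a brief derivation of the original system, and hence of
the duality symplectomorphism.
\end{abstract}

\section{Introduction}

The relativistic many-body systems of Ruijsenaars and Schneider \cite{RS} come in
pairs, in which the positions of either member serve as the actions of the other.
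For the rational Calogero system, this phenomenon had been explained by the
symplectic reduction of Kazhdan, Kostant and Sternberg \cite{KKS}. Gorsky and his
collaborators proposed that a dual pair should always come from two gauge fixings
of one reduction; see \cite{FGNR}.

We consider the pair studied by Ruijsenaars in \cite{R95}. Fix $n\geq 2$ and a real
coupling constant $x\neq 0$, and put $s:=x/2$. The first system describes $n$
indistinguishable particles at distinct points $e^{2\ri q_k}$ of the circle. Its
phase space $P$ carries the form $\omega=\sum_k dp_k\wedge dq_k$, and its Lax matrix is
\begin{equation}
L_{jk}=\frac{e^{p_k}\sinh s}{\sinh(\ri q_j-\ri q_k+s)}
\prod_{m\neq j}W_{jm}^{1/4}\prod_{m\neq k}W_{km}^{1/4},\qquad
W_{jm}:=1+\frac{\sinh^2 s}{\sin^2(q_j-q_m)}.
\label{L}
\end{equation}
With $\bT_n$ the group of diagonal unitary matrices, the second system lives on
\begin{equation}
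\hat P:=\{(e^{\ri\hat q},\hat p)\in\bT_n\times\bR^n\mid
\hat p_j-\hat p_{j+1}>|s|,\ 1\le j<n\},\qquad
\hat\omega:=\sum_k d\hat p_k\wedge d\hat q_k,
\end{equation}
and has the Lax matrix
\begin{equation}
\hat L_{jk}=\frac{e^{\ri\hat q_k}\sinh s}{\sinh(\hat p_k-\hat p_j+s)}
\prod_{m\neq j}\hat W_{jm}^{1/4}\prod_{m\neq k}\hat W_{km}^{1/4},\qquad
\hat W_{jm}:=1-\frac{\sinh^2 s}{\sinh^2(\hat p_j-\hat p_m)}.
\label{Lhat}
\end{equation}
Ruijsenaars enlarged $\hat P$ to $\hat P_c=\bC^{n-1}\times\bC^\times$, where the
flows are complete. Using scattering theory and analytic continuation, he showed
that the action-angle map $P\to\hat P_c$ is a symplectomorphism.

Feh\'er and Klim\v c\'\i k \cite{FK0,FK} identified both $P$ and $\hat P_c$ with a
single reduction of the Heisenberg double of $U(n)$. The main result of \cite{FK},
Theorems 3.3 and 3.4 there, is the identification of $\hat P_c$ through an
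explicit global cross section. Its proof takes seven lemmas and a separate
injectivity argument. It also depends on the identification of $P$, which supplies
the smoothness and the connectedness of the constraint surface. Global models of
related systems were later constructed in \cite{FA,FG,FM} and, with the help of
Delzant's theorem, in \cite{FKc}. We know of no later proof of the main result
of \cite{FK} itself.

In this paper \emph{we derive that result, with the same cross section, from the
spectral theory of a rank one perturbation of a diagonal matrix}. We assume only
the facts about the double that are needed to formulate the reduction, and we use
no lemma of \cite{FK0,FK}. Three observations shorten the argument. First,
interlacing gives $\hat p_j-\hat p_{j+1}\geq|s|$ at every point of the constraint
surface, so there are no degenerate cases to exclude. Second, there are $n$
quantities that vanish nowhere, even over the boundary of this domain. Prescribing
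their phases fixes the gauge globally, so every orbit meets the cross section
exactly once. Third, along a family of real orthogonal frames the symplectic form
is determined by one contraction.

These tools have precedents. The rank one form of the constraint and the
comparison of characteristic polynomials occur in \cite{FK}, where the former is
related to the commutation relation of \cite{R95}. Variables on which the symmetry
acts by conjugation were used in \cite{FFM}. The closest model for the first two
observations is the work of G\'erard and Kappeler on the periodic Benjamin-Ono
equation \cite[Sections 2 and 4]{GK}. They bound the spectral gaps by the max-min
principle, normalize each eigenfunction against the shift of the previous one, and
rescale the components of a distinguished vector to obtain Birkhoff coordinates
(see also \cite{Bad}). Our Lemma 5.2 is a finite-dimensional, multiplicative
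counterpart of their construction. The eigenvector formula in Lemma 5.1 is
classical \cite{BNS}. Lemma 5.3 is an instance of the usual construction of angle
variables from a Lagrangian section, and the vanishing of the symplectic form on
real matrices is exploited in \cite{FK} as well.

Section 2 recalls the reduction and rewrites its constraint. Section 3 states the
four theorems of \cite{FK} with their original numbers. Theorems 3.1 and 3.2,
which concern $P$, are proved in Section 4 so that the account of the duality is
complete. The main Theorems 3.3 and 3.4 are proved in Section 5, which does not
use Section 4. Section 6 deduces the duality and compares the proofs. Appendix A
matches our formulae with those of \cite{FK} and corrects a sign.

\section{The Heisenberg double and the constraint}

We identify elements of $\bR^n$ such as $q$ and $\hat p$ with diagonal matrices.
The standard basis of $\bC^n$ is $\bfe_1,\dots,\bfe_n$, and $\sim$ denotes
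similarity of matrices. Throughout,
\begin{equation}
t:=e^{-x},\qquad c:=t^{1-n}(1-t^n).
\end{equation}

\subsection{Recall of the reduction}

Let $B$ be the group of upper triangular matrices with positive diagonal, and
$SB$ its subgroup of determinant one. Every $K\in GL(n,\bC)$ factorizes uniquely as
\begin{equation}
K=b_Lg_R^{-1}=g_Lb_R^{-1},\qquad b_L,b_R\in B,\quad g_L,g_R\in U(n).
\end{equation}
We write $\Xi_R(K):=g_R$. The two unreduced Lax matrices are
\begin{equation}
\cL(K):=b_Rb_R^\dagger=(K^\dagger K)^{-1},\qquad \hat\cL(K):=g_R .
\end{equation}
The setting consists of the following three facts.

(a) The real manifold $GL(n,\bC)$ is symplectic \cite{STS,AM}, with the form
\begin{equation}
\omega_+=\tfrac12\Im\tr(db_Lb_L^{-1}\wedge dg_Lg_L^{-1})
+\tfrac12\Im\tr(db_Rb_R^{-1}\wedge dg_Rg_R^{-1}).
\label{om}
\end{equation}

(b) The formula $g\trl K:=gK\,\Xi_R(gb_L)$ defines a Poisson action of $U(n)$, in
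which the center acts trivially \cite{Kl}. Its moment map is
$\Lambda(K):=b_Lb_R\in SB$. Thus $\Lambda\Lambda^\dagger$ transforms by
conjugation, and for $Y\in u(n)$ and any smooth real function $\Phi$ one has
\begin{equation}
\frac{d}{d\xi}\Big|_{\xi=0}\Phi(e^{\xi Y}\trl K)
=\Im\tr\bigl(Y\{\Phi,\Lambda\}_+\Lambda^{-1}\bigr)(K),
\label{mom}
\end{equation}
where $\{\cdot,\cdot\}_+$ is the Poisson bracket of $\omega_+$.

(c) Let $\nu\in SB$ be a regular value of $\Lambda$ whose isotropy group, modulo
the center, acts freely on $F:=\Lambda^{-1}(\nu)$. Then the space of orbits in $F$
is a manifold, the projection $\pi$ onto it is a submersion, and it carries a unique
symplectic form $\Omega$ with $\pi^*\Omega=\omega_+|_F$ \cite{Lu}.

The value chosen in \cite{FK0,FK} has $\nu_{kk}=1$ and
$\nu_{kl}=(1-t)e^{(l-k)s}$ for $k<l$. In terms of the shift
$S:=\sum_{k<n}\bfe_k\bfe_{k+1}^\dagger$, this is
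\begin{equation}
\nu=(1-e^sS)^{-1}(1-e^{-s}S).
\label{nu}
\end{equation}
From
$(1-e^{-s}S)(1-e^{-s}S)^\dagger-t(1-e^sS)(1-e^sS)^\dagger=(1-t)\bfe_n\bfe_n^\dagger$
we get
\begin{equation}
\nu\nu^\dagger=t+c\,vv^\dagger,
\label{nunu}
\end{equation}
where $v$ is the unit vector with positive components $v_k$ proportional to
$e^{-ks}$. The isotropy group of $\nu$ is therefore $U(1)\times G_v$, with
$G_v:=\{g\in U(n)\mid gv=v\}$, and the reduced phase space is $F/G_v$.

\subsection{The constraint as a rank one condition}

For $A\in GL(n,\bC)$ and $U\in U(n)$ put
\begin{equation}
\pair{A}{U}:=AU^{-1}\,\Xi_R(A).
\end{equation}
This matrix has $b_L=A\gamma_0$ and $g_R=\gamma_0^{-1}U\gamma_0$, where
$\gamma_0=\Xi_R(A)$. Every $K$ equals $\pair{b_L}{g_R}$, and the pair representing
it is unique up to
\begin{equation}
(A,U)\mapsto(A\gamma,\gamma^{-1}U\gamma),\qquad\gamma\in U(n).
\label{amb}
\end{equation}
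Taking $A=b_L$, we see that the action is simply $g\trl\pair{A}{U}=\pair{gA}{U}$.

\head{Definition 2.1.}{\it A triple $(X,U,u)$, with $X$ positive definite, $U$
unitary and $u\in\bC^n$, is called admissible if
\begin{equation}
UXU^{-1}=tX+c\,uu^\dagger .
\label{con}
\end{equation}
The triples $(\gamma^{-1}X\gamma,\gamma^{-1}U\gamma,\gamma^{-1}u)$,
$\gamma\in U(n)$, are called equivalent to $(X,U,u)$. The triple of
$\pair{A}{U}$ is $\bigl((A^\dagger A)^{-1},U,A^{-1}v\bigr)$; by (\ref{amb}), it is
defined up to equivalence.}

\head{Lemma 2.1.}{\it If $K$ has the triple $(X,U,u)$, then $\cL(K)\sim X$ and
$\hat\cL(K)\sim U$. The point $K$ lies in $F$ if and only if its triple is
admissible. Two points of $F$ lie on the same $G_v$-orbit if and only if their
triples are equivalent.}

\head{Proof.} For $K=\pair{A}{U}$ we have $g_R=\gamma_0^{-1}U\gamma_0$ and
$b_Rb_R^\dagger=\gamma_0^{-1}UXU^{-1}\gamma_0$. Hence
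$\Lambda\Lambda^\dagger=AUXU^{-1}A^\dagger$. An element $b\in B$ is determined by
$bb^\dagger$, so (\ref{nunu}) turns $\Lambda=\nu$ into (\ref{con}). Finally, the
pairs $(A,U)$ and $(A',U')$ give equal triples exactly when $U'=U$ and $A'=gA$ with
$g$ unitary and $gv=v$.\QED

\head{Lemma 2.2.}{\it The group $G_v$ acts freely on $F$, and $\nu$ is a regular
value of $\Lambda$.}

\head{Proof.} For freeness we use the argument familiar from Calogero-Moser spaces
\cite{Wil}. If $g\in G_v$ fixes $\pair{A}{U}\in F$, then $gA=A\gamma$ with a
unitary $\gamma$ that fixes the triple. The range $V$ of $\gamma-1$ is invariant
under $X$ and $U$ and is orthogonal to $u$. Thus $UXU^{-1}=tX$ on $V$, and taking
determinants gives $t^{\dim V}=1$. So $V=0$ and $g=1$.

Suppose that $d\Lambda$ is not surjective at $K\in F$. Since $\Im\tr$ puts $su(n)$
in duality with the Lie algebra of $SB$, some non-zero $Y\in su(n)$ annihilates
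the image of $d\Lambda\,\Lambda^{-1}$ at $K$. By (\ref{mom}), all $e^{\xi Y}$ fix
$K$. They then lie in $U(1)\times G_v$, and by freeness they are scalar, which is
impossible.\QED

Fact (c) now applies, and $\dim F/G_v=2n^2-(n^2-1)-(n-1)^2=2n$.

\head{Remark 2.1.} Consider a smooth bijection from a $2n$-dimensional symplectic
manifold onto $F/G_v$ that pulls $\Omega$ back to the given form. Its derivative is
injective, hence invertible, at every point. It is therefore a symplectomorphism.

\section{The two models of the reduced phase space}

Let $\bT_n^0\subset\bT_n$ consist of the matrices $T=e^{2\ri q}$ with distinct
diagonal entries. The phase space $P$ is the quotient of
$T^*\bT_n^0=\{(T,p)\}=\bT_n^0\times\bR^n$ by simultaneous permutations. Define the
upper triangular matrix $\cN$ and the diagonal matrix $\alpha$ by
\begin{equation}
\cN_{kl}:=\prod_{m=k}^{l-1}\frac{e^sT_l-e^{-s}T_{m+1}}{T_l-T_m}\quad(k\leq l),
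\qquad
\alpha_k:=e^{-p_k/2}\prod_{m<k}W_{km}^{-1/4}\prod_{m>k}W_{km}^{1/4}.
\label{Na}
\end{equation}

\head{Theorem 3.1 (\cite{FK0,FK}).}{\it The formula
$\tilde\cI(T,p):=\cN\alpha T^{-1}$ defines a smooth injection of $T^*\bT_n^0$ into
$F$ with $\tilde\cI^*\omega_+=\sum_kdp_k\wedge dq_k$. It descends to a
symplectomorphism $\cI:(P,\omega)\to(F/G_v,\Omega)$.}

\head{Theorem 3.2 (\cite{FK0,FK}).}{\it One has $\cL\circ\tilde\cI\sim L$ at every
point of $T^*\bT_n^0$.}

\medskip
For the dual model we treat both signs of $x$ together. Put $\eps:=\sign x$. Let
$(a,a^*):=(n,1)$ if $x>0$, and $(a,a^*):=(1,n)$ if $x<0$. Then $j\mapsto j+\eps$
maps the indices $j\neq a$ bijectively onto the indices different from $a^*$. For
$z\in\bC^{n-1}$ and $j\neq a$ we write $z_{[j]}:=z_{\min(j,j+\eps)}$.

\head{Definition 3.1.}{\it On $\hat P_c:=\{(z,Z)\}=\bC^{n-1}\times\bC^\times$,
define a symplectic form and an $\bR^n$-valued function $\hat p$ by
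\begin{gather}
\hat\omega_c:=\frac{\ri\,dZ\wedge d\bar Z}{2|Z|^2}
+\eps\sum_{j=1}^{n-1}\ri\,dz_j\wedge d\bar z_j,\\
e^{-\hat p_{a^*}}=|Z|,\qquad \hat p_j-\hat p_{j+1}=|z_j|^2+|s|.
\label{pz}
\end{gather}
With $\sigma_j:=\prod_{k:\,\eps k>\eps j}e^{-\ri\hat q_k}$, define
$\cZ_x:\hat P\to\hat P_c$ by
\begin{equation}
z_{[j]}=\sigma_j\bigl(|\hat p_j-\hat p_{j+\eps}|-|s|\bigr)^{1/2},\qquad
Z=e^{-\hat p_{a^*}}\prod_{k=1}^ne^{-\ri\hat q_k}.
\label{Zx}
\end{equation}}

The map $\cZ_x$ respects $\hat p$ and is a diffeomorphism onto the dense open set
where no $z_j$ vanishes. Since $\ri\,dz\wedge d\bar z=d|z|^2\wedge d\arg z$, a
telescoping sum gives
\begin{equation}
\cZ_x^*\hat\omega_c=\sum_k\Bigl(d\hat p_{a^*}
-\sum_{j:\,\eps j<\eps k}d(\hat p_j-\hat p_{j+\eps})\Bigr)\wedge d\hat q_k
=\hat\omega .
\label{Zsymp}
\end{equation}

The cross section is built from the following functions of $|z_1|^2,\dots,|z_{n-1}|^2$:
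\begin{equation}
R_j^\pm:=\frac{\sinh s}{\sinh ns}\prod_{m\neq j}
\frac{\sinh(\hat p_j-\hat p_m\mp s)}{\sinh(\hat p_j-\hat p_m)}.
\label{R}
\end{equation}
As $|\hat p_j-\hat p_m|\geq|j-m|\,|s|$, every factor with $m\neq j\pm\eps$ is
strictly positive. In particular $R_a^+>0$ and $R^-_{a^*}>0$. For $j\neq a$, the
exceptional factors of $R_j^+$ and of $R^-_{j+\eps}$ both equal
$\sinh|z_{[j]}|^2/\sinh(|z_{[j]}|^2+|s|)$. Hence $R_j^+/|z_{[j]}|^2$ and
$R^-_{j+\eps}/|z_{[j]}|^2$ extend to smooth positive functions on $\bC^{n-1}$.

For a unit vector $w$ with $w_a>0$, we shall also use the product of two reflections
\begin{equation}
\varrho(w):=\Bigl(1-\frac{(w+\bfe_a)(w+\bfe_a)^\dagger}{1+w_a}\Bigr)
(1-2\bfe_a\bfe_a^\dagger).
\label{rho}
\end{equation}
It is unitary, and it sends $\bfe_a$ to $w$.

\head{Definition 3.2.}{\it Define the smooth vector functions $w^\pm(z)$ by
$w_a^+:=(R_a^+)^{1/2}$, $w^-_{a^*}:=(R^-_{a^*})^{1/2}$ and
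\begin{equation}
w_j^+:=z_{[j]}\bigl(R_j^+/|z_{[j]}|^2\bigr)^{1/2},\qquad
w^-_{j+\eps}:=z_{[j]}\bigl(R^-_{j+\eps}/|z_{[j]}|^2\bigr)^{1/2}\qquad(j\neq a).
\label{w}
\end{equation}
Put $\kappa_L:=\varrho(v)$, $\hat\zeta(z):=\varrho(w^+(z))$ and
\begin{equation}
\hat\theta(z)_{jk}:=\frac{\sinh(ns)\,w_j^+\,\overline{w_k^-}}
{\sinh(\hat p_k-\hat p_j+s)}.
\label{theta}
\end{equation}
Let $\Delta(z,Z)$ be the diagonal matrix $e^{-\hat p}$ with the entry in position
$a^*$ replaced by $Z$.}

\medskip
Lemma 5.1 will show that $w^+$ is a unit vector. The denominator in (\ref{theta})
can vanish only for $k=j+\eps$. It then equals $-\eps\sinh|z_{[j]}|^2$, while the
numerator is $\eps|z_{[j]}|^2$ times a smooth positive function. So $\hat\theta$
extends smoothly to all of $\bC^{n-1}$, and
\begin{equation}
\hat\theta(z)_{j,j+\eps}<0\qquad\text{for all $z\in\bC^{n-1}$ and $j\neq a$.}
\label{neg}
\end{equation}
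These are the matrices of \cite[Definition 3.3]{FK}, with one misprinted sign
corrected; see Appendix A. The main result can now be stated.

\head{Theorem 3.3 (\cite{FK}).}{\it The formula
\begin{equation}
\hat\cI(z,Z):=\bigl(\kappa_L\hat\zeta(z)^{-1}\bigr)\trl
\bigl(\Delta(z,Z)\hat\theta(z)^{-1}\bigr)
\label{Ihat}
\end{equation}
defines a global cross section: $\hat\cI$ is a smooth injection of $\hat P_c$ into
$F$, its image meets each $G_v$-orbit exactly once, and
$\hat\cI^*\omega_+=\hat\omega_c$. The map
$\pi\circ\hat\cI:(\hat P_c,\hat\omega_c)\to(F/G_v,\Omega)$ is a symplectomorphism.}

\head{Theorem 3.4 (\cite{FK}).}{\it One has
$\hat\cL\circ\hat\cI\circ\cZ_x\sim\hat L$ at every point of $\hat P$.}

\section{Proofs of Theorems 3.1 and 3.2}

The first model is obtained by diagonalizing $U$. Every admissible triple is
equivalent to one of the kind considered in the next lemma.

\head{Lemma 4.1.}{\it Let $(X,T,u)$ be admissible, with $T=e^{2\ri q}$ diagonal.
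Then $T\in\bT_n^0$. If $p$ is defined by
\begin{equation}
X_{kk}=e^{p_k}\prod_{m\neq k}W_{km}^{1/2},
\label{pdef}
\end{equation}
then $X\sim L(q,p)$. Two such triples are equivalent if and only if their data
$(T,p)$ differ by a permutation.}

\head{Proof.} Equation (\ref{con}) reads $(T_j/T_k-t)X_{jk}=c\,u_j\bar u_k$. Thus
$|u_k|^2=(1-t)X_{kk}/c>0$, and a diagonal $\gamma$ makes all $u_k$ positive. Then
\begin{equation}
X_{jk}=\frac{(1-t)\sqrt{X_{jj}X_{kk}}}{T_j/T_k-t}
=e^{-\ri q_j}\,\frac{\sinh s\,\sqrt{X_{jj}X_{kk}}}{\sinh(\ri q_j-\ri q_k+s)}\,
e^{\ri q_k}.
\label{X}
\end{equation}
If two entries of $T$ were equal, two rows of $X$ would be proportional. So
$T\in\bT_n^0$. Formula (\ref{X}) shows that $X$ is conjugate to (\ref{L}) by a
diagonal matrix, and that $(T,p)$ determines the class of the triple. The unitary
matrices $\gamma$ that keep $T$ diagonal are the products of diagonal and
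permutation matrices, and they act by permuting the pairs $(T_k,p_k)$.\QED

\head{Proof of Theorems 3.1 and 3.2.} Put $b=\cN\alpha$ and
$K=\tilde\cI(T,p)=\pair{b}{T}$. The diagonal of $K$ determines $(T,p)$, so the
smooth map $\tilde\cI$ is injective. The factors of $K$ are
\begin{equation}
b_L=b,\qquad g_R=T,\qquad g_L=T^{-1},\qquad b_R=Tb^{-1}T^{-1}.
\label{fac}
\end{equation}
So $\Lambda(K)=\cN T\cN^{-1}T^{-1}$. By (\ref{nu}), this equals $\nu$ if and only if
$(1-e^sS)\cN T=(1-e^{-s}S)T\cN$, that is,
\[
(T_l-T_k)\cN_{kl}=(e^sT_l-e^{-s}T_{k+1})\cN_{k+1,l}\qquad(k<l).
\]
This holds by (\ref{Na}), and therefore $K\in F$.

The triple of $K$ has $X=b^{-1}(b^{-1})^\dagger$. Compute the principal minor of $X$
on the indices $k,\dots,n$ first from the triangularity of $b$, and then from
(\ref{X}) by Cauchy's determinant formula. The result is
\[
\prod_{j\geq k}\alpha_j^{-2}=\prod_{j\geq k}X_{jj}\prod_{k\leq j<m}W_{jm}^{-1}.
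\]
Hence $X_{kk}=\alpha_k^{-2}\prod_{m>k}W_{km}$, which by (\ref{Na}) is (\ref{pdef}).
The data of $\tilde\cI(T,p)$ are thus $(T,p)$ themselves. Lemmas 2.1 and 4.1 now
give Theorem 3.2, and show that $\pi\circ\tilde\cI$ descends to a smooth bijection
$P\to F/G_v$. Finally, inserting (\ref{fac}) in (\ref{om}) gives
\[
\tilde\cI^*\omega_+=-2\sum_kd\log\alpha_k\wedge dq_k
=\sum_kdp_k\wedge dq_k+\frac12\sum_{m<k}d\log W_{km}\wedge d(q_k-q_m).
\]
The last sum vanishes because $W_{km}$ is a function of $q_k-q_m$. Remark 2.1
completes the proof.\QED

\section{Proofs of Theorems 3.3 and 3.4}

The second model is obtained by diagonalizing $X$. Let $\hat p$ be any vector with
$\hat p_j-\hat p_{j+1}\geq|s|$ for all $j<n$, and put $\lambda:=e^{2\hat p}$. In
these variables (\ref{R}) reads
\begin{equation}
R_j^+=\frac{1-t}{1-t^n}\prod_{m\neq j}\frac{t\lambda_j-\lambda_m}{\lambda_j-\lambda_m},
\qquad
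R_j^-=\frac{1-t}{1-t^n}\prod_{m\neq j}\frac{\lambda_j-t\lambda_m}{\lambda_j-\lambda_m}.
\end{equation}
These numbers give the residues of one rational function and its slopes at its zeros:
\begin{equation}
f(y):=\prod_{m=1}^n\frac{y-\lambda_m}{y-t\lambda_m}
=1-c\sum_{j=1}^n\frac{\lambda_jR_j^+}{y-t\lambda_j},\qquad
f'(\lambda_k)=\frac{1}{(1-t^n)\lambda_kR_k^-}.
\label{f}
\end{equation}
The last formula is valid, and will be used, when all $\hat p_j-\hat p_{j+1}>|s|$.
On the other hand, for any $u\in\bC^n$,
\[
\frac{\det(y-t\lambda-c\,uu^\dagger)}{\det(y-t\lambda)}
=1-c\sum_{j=1}^n\frac{|u_j|^2}{y-t\lambda_j}.
\]
Since the $\lambda_j$ are distinct, comparison with (\ref{f}) shows that
\begin{equation}
t\lambda+c\,uu^\dagger\sim\lambda\quad\Longrightarrow\quad
|u_j|^2=\lambda_jR_j^+\quad\text{for all }j.
\label{mod}
\end{equation}

\head{Lemma 5.1.}{\it At every point of $\hat P_c$, the vector $w^+$ has length one,
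$\hat\theta$ is unitary, and the triple $(e^{2\hat p},\hat\theta,e^{\hat p}w^+)$ is
admissible.}

\head{Proof.} Setting $y=0$ in (\ref{f}) gives $t^{-n}=1+(t^{-n}-1)\sum_jR_j^+$, so
$\|w^+\|=1$. For the other claims we may assume, by continuity, that no $z_j$
vanishes. Then $\lambda_k\neq t\lambda_j$ for all $j,k$. Put
\[
u:=e^{\hat p}w^+,\qquad M:=t\lambda+c\,uu^\dagger,\qquad
\psi_k:=(\lambda_k-t\lambda)^{-1}u .
\]
By the partial fraction expansion (\ref{f}), the equation $f(\lambda_k)=0$ says that
$c\,u^\dagger\psi_k=1$. Hence $M\psi_k=t\lambda\psi_k+u=\lambda_k\psi_k$.
Differentiating the same expansion gives $c\|\psi_k\|^2=f'(\lambda_k)$. By
(\ref{theta}), the $k$-th column of $\hat\theta$ is $\beta_k\psi_k$, where
\[
\beta_k=t^{(1-n)/2}(1-t^n)\,e^{\hat p_k}\,\overline{w_k^-},\qquad
|\beta_k|^2=c\,(1-t^n)\lambda_kR_k^-=\frac{c}{f'(\lambda_k)}.
\]
The columns of $\hat\theta$ are therefore unit eigenvectors of the Hermitian matrix
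$M$ with the distinct eigenvalues $\lambda_k$. So $\hat\theta$ is unitary and
$\hat\theta\lambda\hat\theta^{-1}=M$.\QED

Let $\delta:=e^{-\hat p}\Delta^{-1}\in\bT_n$, so that $\delta_{a^*}=|Z|/Z$ and
$\delta_k=1$ for $k\neq a^*$. Formula (\ref{Ihat}) says that
$\hat\cI(z,Z)=\pair{\kappa_L\hat\zeta^{-1}e^{-\hat p}}{\hat\theta\delta}$. Since
$\hat\zeta\kappa_L^{-1}v=w^+$, the triple of this point is
\begin{equation}
\cT(z,Z):=\bigl(e^{2\hat p},\ \hat\theta\delta,\ e^{\hat p}w^+\bigr).
\end{equation}
It is admissible by Lemma 5.1, because $\delta$ commutes with $e^{2\hat p}$.

\head{Lemma 5.2.}{\it Every admissible triple $(X,U,u)$ is equivalent to $\cT(z,Z)$
for exactly one $(z,Z)\in\hat P_c$.}

\head{Proof.} By (\ref{neg}), each $\cT(z,Z)$ satisfies the gauge conditions
\begin{equation}
X\text{ is diagonal with strictly decreasing entries},\qquad u_a>0,\qquad
U_{j,j+\eps}<0\quad(j\neq a).
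\label{gauge}
\end{equation}
If $\gamma$ relates two triples satisfying (\ref{gauge}), the three conditions show
in turn that $\gamma$ is diagonal, that $\gamma_a=1$, and that
$\gamma_j=\gamma_{j+\eps}$. So $\gamma=1$. Moreover, from $\cT(z,Z)$ one recovers
$\hat p$ from $X$, then $z$ from $u$ by (\ref{w}), and then $Z$ from $U$. This
proves uniqueness.

For existence, we may take $X=\lambda=e^{2\hat p}$ with
$\lambda_1\geq\dots\geq\lambda_n$. We use the interlacing theorem
\cite[Section 4.3]{HJ}: if two Hermitian matrices differ by a matrix of rank at most
one, then the $(j+1)$-th largest eigenvalue of either is at most the $j$-th largest
eigenvalue of the other. (It follows from the min-max principle, since the two
quadratic forms agree on a hyperplane.) For $UXU^{-1}$ and $tX$ it gives
$\lambda_{j+1}\leq t\lambda_j$ and $t\lambda_{j+1}\leq\lambda_j$, that is,
\begin{equation}
\hat p_j-\hat p_{j+1}\geq|s|\qquad(1\leq j<n).
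\label{gap}
\end{equation}
Now (\ref{mod}) gives $|u_j|^2=\lambda_jR_j^+$. In particular $u_a\neq0$, and a
scalar $\gamma$ makes $u_a>0$. Define $z$ by
$|z_j|^2=\hat p_j-\hat p_{j+1}-|s|$ and $\arg z_{[j]}=\arg u_j$. This makes sense
because $z_{[j]}$ and $u_j$ vanish together. Then $u=e^{\hat p}w^+(z)$. By
(\ref{con}) and Lemma 5.1, the matrix $\hat\theta(z)^{-1}U$ commutes with $\lambda$.
Hence
\begin{equation}
(X,U,u)=\bigl(e^{2\hat p},\ \hat\theta(z)\tau,\ e^{\hat p}w^+(z)\bigr)
\qquad\text{with some }\tau\in\bT_n .
\label{form}
\end{equation}
By (\ref{neg}), none of the entries $U_{j,j+\eps}$ vanishes. A diagonal $\gamma$ with
$\gamma_a=1$ preserves $X$ and $u_a$, and multiplies these entries by the arbitrary
phases $\gamma_{j+\eps}/\gamma_j$. Choose it to make them all negative. The new
triple again has the form (\ref{form}), with new $z$ and $\tau$, and now (\ref{neg})
forces $\tau_k=1$ for $k\neq a^*$. It is therefore $\cT(z,Z)$ with
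$Z=e^{-\hat p_{a^*}}/\tau_{a^*}$.\QED

\head{Lemma 5.3.}{\it Let $\eta_L(\hat p)$ and $\eta_R(\hat p)$ be any smooth functions
with values in the real orthogonal group. Then the map
$K:=\eta_L\,e^{-\hat p-\ri\hat q}\,\eta_R^{-1}$ from $\hat P$ to $GL(n,\bC)$ satisfies
$K^*\omega_+=\hat\omega$.}

\head{Proof.} Since $b_Lb_L^\dagger=KK^\dagger$ and
$b_Rb_R^\dagger=(K^\dagger K)^{-1}$, the factors $b_L,b_R$ do not depend on $\hat q$.
They have the form $b_L=\eta_Le^{-\hat p}\gamma_L$ and
$b_R=\eta_Re^{\hat p}\gamma_R$ with unitary $\gamma_L,\gamma_R$. Write
$\partial_j:=\partial/\partial\hat q_j$. From $g_L=Kb_R$ and $g_R=K^{-1}b_L$ we get
\[
(\partial_jg_L)g_L^{-1}=-\ri\,\eta_L\bfe_j\bfe_j^\dagger\eta_L^{-1},\qquad
(\partial_jg_R)g_R^{-1}=\ri\,\eta_R\bfe_j\bfe_j^\dagger\eta_R^{-1}.
\]
So (\ref{om}) gives
\[
\iota_{\partial_j}K^*\omega_+
=\tfrac12\Re\bigl(\eta_L^{-1}db_Lb_L^{-1}\eta_L\bigr)_{jj}
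-\tfrac12\Re\bigl(\eta_R^{-1}db_Rb_R^{-1}\eta_R\bigr)_{jj}.
\]
The first matrix on the right is
$\eta_L^{-1}d\eta_L-d\hat p+e^{-\hat p}d\gamma_L\gamma_L^{-1}e^{\hat p}$. An
anti-Hermitian matrix has imaginary diagonal, so the real part of the $(j,j)$ entry
is $-d\hat p_j$. For the second matrix it is $+d\hat p_j$. Thus
$\iota_{\partial_j}K^*\omega_+=-d\hat p_j=\iota_{\partial_j}\hat\omega$.

The closed form $K^*\omega_+-\hat\omega$ is annihilated by all $\partial_j$, and by
Cartan's formula it is invariant under their flows. It is therefore determined by its
pull-back to the section $\hat q=0$. There $K$ is real, hence so are
$b_L,b_R,g_L,g_R$, and both (\ref{om}) and $\hat\omega$ pull back to zero.\QED

\head{Proof of Theorem 3.3.} The map $\hat\cI$ is smooth. By Lemmas 2.1, 5.1 and 5.2,
it takes values in $F$ and $\pi\circ\hat\cI$ is a bijection. In view of Remark 2.1,
it remains to prove that $\hat\cI^*\omega_+=\hat\omega_c$.

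We substitute (\ref{Zx}). Let $r(\hat p)$ and $\theta(\hat p)$ be the values of $w^+$
and $\hat\theta$ at $\hat q=0$; they are real. In general the phase of $w_j^+$ is
$\sigma_j$. The phase of $\overline{w_k^-}\,\delta_k$ is $\sigma_{k-\eps}^{-1}$ for
$k\neq a^*$ and $|Z|/Z$ for $k=a^*$, and in both cases this equals
$e^{\ri\hat q_k}\sigma_k^{-1}$. Hence
\begin{equation}
w^+=\sigma r,\qquad \hat\theta\delta=\sigma\,\theta e^{\ri\hat q}\,\sigma^{-1},
\label{phase}
\end{equation}
where $\sigma\in\bT_n$ has the entries $\sigma_j$. So $\cT\circ\cZ_x$ is equivalent
to $(e^{2\hat p},\theta e^{\ri\hat q},e^{\hat p}r)$. This is the triple of
\[
K:=\pair{\eta_Le^{-\hat p}}{\theta e^{\ri\hat q}}
=\eta_L\,e^{-\hat p-\ri\hat q}\,\eta_R^{-1},\qquad
\eta_L:=\kappa_L\varrho(r)^{-1},\quad
\eta_R^{-1}:=\theta^{-1}\,\Xi_R(\eta_Le^{-\hat p}).
\]
By Lemma 2.1, $K$ takes values in $F$ and $\pi\circ K=\pi\circ\hat\cI\circ\cZ_x$. The
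matrices $\eta_L,\eta_R$ are real orthogonal and depend only on $\hat p$. Using
$\pi^*\Omega=\omega_+|_F$, Lemma 5.3 and (\ref{Zsymp}), we obtain
\[
\cZ_x^*\hat\cI^*\omega_+=K^*\omega_+=\hat\omega=\cZ_x^*\hat\omega_c .
\]
The smooth forms $\hat\cI^*\omega_+$ and $\hat\omega_c$ thus agree on a dense open set,
and therefore everywhere.\QED

\head{Proof of Theorem 3.4.} By Lemma 2.1 and (\ref{phase}),
$\hat\cL\circ\hat\cI\circ\cZ_x\sim\theta e^{\ri\hat q}$. From (\ref{theta}),
(\ref{Lhat}) and the identity $\sinh(y-s)\sinh(y+s)=\sinh^2y-\sinh^2s$ we have
\[
\theta_{jk}=\frac{\sinh(ns)\,(R_j^+R_k^-)^{1/2}}{\sinh(\hat p_k-\hat p_j+s)},\qquad
\hat L_{jk}=\frac{\sinh(ns)\,(R_j^+R_j^-R_k^+R_k^-)^{1/4}}
{\sinh(\hat p_k-\hat p_j+s)}\,e^{\ri\hat q_k}.
\]
So $\hat L=h\,\theta e^{\ri\hat q}h^{-1}$, where $h$ is diagonal with
$h_j=(R_j^-/R_j^+)^{1/4}$.\QED

\section{Discussion}

The duality results from diagonalizing the two matrices of an admissible triple in turn.

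\head{Corollary 6.1.}{\it The map $\cR:=(\pi\circ\hat\cI)^{-1}\circ\cI$ is a
symplectomorphism from $(P,\omega)$ onto $(\hat P_c,\hat\omega_c)$. If it sends the
class of $(e^{2\ri q},p)$ to $(z,Z)$, then $L(q,p)\sim e^{2\hat p}$. If moreover
$(z,Z)=\cZ_x(e^{\ri\hat q},\hat p)$, then $\hat L(\hat q,\hat p)\sim e^{2\ri q}$.}

\head{Proof.} The first claim combines Theorems 3.1 and 3.3. By Lemma 2.1, the spectra
of $\cL$ and $\hat\cL$ are constant on $G_v$-orbits. Evaluate them on $\tilde\cI$ and on
$\hat\cI$, and use Theorems 3.2 and 3.4.\QED

Let us record what has become of the steps of the proof in \cite{FK}.
\begin{itemize}
\item The bound (\ref{gap}) is obtained in \cite[Lemma 5.2]{FK} by two inductions for
simple spectrum. Multiple eigenvalues are then excluded by the connectedness of $F$,
which requires Theorem 3.1. Interlacing replaces all of this, and the dual model no
longer depends on the original one.
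\item Lemmas 5.3--5.5 of \cite{FK} parametrize all of $F$. They involve a comparison of
the constraints for $x$ and $-x$ and a determination of signs. The parametrization is
redundant over the boundary of (\ref{gap}), and injectivity of the cross section is
proved separately. Here one eigenvector computation and the conditions (\ref{gauge})
suffice.
\item The symplectic form is computed in \cite[Lemmas 5.6 and 5.7]{FK} with a splitting
formula for $\omega_+$ quoted from another paper. Our Lemma 5.3 uses only (\ref{om}).
\item The smoothness of $F/G_v$ rests in \cite{FK} on the explicit solution of the
constraint in \cite{FK0}. Our Lemma 2.2 needs no solution. In Section 4, the use of the
diagonal of $X$ also makes it unnecessary to find the residual gauge transformations of
\cite[Lemmas 4.2--4.4]{FK}.
\end{itemize}

It would be interesting to know whether gauge conditions like (\ref{gauge}) also shorten
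the global analysis of the systems treated in \cite{FG,FM}. We have not examined this.

\appendix
\section{Comparison with the formulae of Feh\'er and Klim\v c\'\i k}

This appendix is not used in the proofs. It verifies that (\ref{Ihat}) is the cross
section of \cite{FK}. We refer to the arXiv text of that paper.

The vector $v(x)$ of \cite{FK} is $\sqrt n\,v$, and $\hat\omega_c$, $\cZ_x$ and $\Delta$
are the same as ours. By (\ref{pz}), the functions $Q_{jk}$ of
\cite[Definition 3.3]{FK} satisfy
\[
Q_{jk}(\pm x,z)^2=\frac{\sinh(\hat p_j-\hat p_k\mp s)}{\sinh(\hat p_j-\hat p_k)}.
\]
Consequently the column $a$ of $\hat\zeta(x,z)$ there is our $w^+$, and the column $a^*$
of $\hat\zeta(-x,z)$ is our $w^-$. Multiplying out (\ref{rho}) gives, for $j,k\neq a$,
\[
\varrho(w)_{aa}=w_a,\qquad\varrho(w)_{ja}=w_j,\qquad\varrho(w)_{ak}=-\bar w_k,\qquad
\varrho(w)_{jk}=\delta_{jk}-\frac{w_j\bar w_k}{1+w_a}.
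\]
For $w=v$ and $w=w^+$ these are the entries of $\kappa_L(x)$ and $\hat\zeta(x,z)$ listed
in \cite{FK}.

Formula (\ref{theta}) satisfies $\hat\theta(-x,z)=\hat\theta(x,z)^\dagger$, which is how
\cite{FK} defines $\hat\theta$ for negative coupling. So let $x>0$. Cancelling
$\sinh|z_j|^2$ in (\ref{theta}) gives
\[
\hat\theta_{j,j+1}=\frac{-\sinh s}{\sinh(|z_j|^2+s)}
\prod_{l\neq j,j+1}Q_{jl}(x,z)\,Q_{j+1,l}(-x,z),
\]
as in \cite{FK}. For $k\neq j+1$, formula (\ref{theta}) reads
\[
\hat\theta_{jk}=\frac{\sinh(ns)\,\sign(k-j-1)\,w_j^+\,\bigl(-\overline{w_k^-}\bigr)}
{\sinh\bigl(\sum_{l=\min(j,k)}^{\max(j,k)-1}|z_l|^2+|k-j-1|\,s\bigr)}.
\]
The printed formula has $\hat\zeta(-x,z)_{1k}$ in place of $-\overline{w_k^-}$. The two
agree for $k\neq1$, but $\hat\zeta(-x,z)_{11}=+w_1^-$, so the printed first column has
the opposite sign. This is a misprint: the proof of Theorem 3.3 in \cite{FK} starts from
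the identity $\hat\theta=\tau_{(x)}\theta\,\tilde\tau_{(x)}^{-1}$, which holds with the sign
in (\ref{theta}). For $x>0$, the printed sign would replace $\hat\cI(z,Z)$ by
$\hat\cI(z,-Z)$. That would leave Theorem 3.3 intact, but would shift $\hat q_1$ by $\pi$ in
Theorem 3.4.

\end{document}
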